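\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{obs}[theorem]{Observation}
\newtheorem*{claim}{Claim}

\newcommand{\set}[1]{\{#1\}}
\DeclareMathOperator\Inc{Inc}
\DeclareMathOperator\cover{cover}
\DeclareMathOperator\height{height}
\DeclareMathOperator\Up{U}
\DeclareMathOperator\D{D}
\let\leq\leqslant
\let\geq\geqslant

\begin{document}
\title[Dimension, semi-ladders, and topological minors]
{Dimension, semi-ladders, and topological minors of cover graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Walczak's theorem that the dimension of a poset is
bounded in terms of its height and the order of a largest clique subdivided in
its cover graph. The proof starts from the definitions and needs no result on
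sparse graphs. Its main point is that every poset of large dimension contains,
up to duality, half of a large standard example with connected sets in place of
the minimal points. When the height is bounded, a clique subdivision can be
read off from this configuration.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{dimension} of a finite poset $P$, defined by Dushnik and
Miller~\cite{DM41}, is the smallest positive number of linear orders that
intersect to the order of $P$. Our subject is the following theorem of
Walczak~\cite{Wal17}, which is also the main theorem of Micek and
Wiechert~\cite{MW17}. We give it a new and simpler proof.

\begin{theorem}\label{thm:main}
There is a function $f$ such that $\dim(P)\leq f(h,n)$ whenever $P$ has height
at most $h$ and its cover graph contains no subdivision of $K_n$. For $n\geq3$
one can take
\[
f(h,n)=16^M,\quad\text{where } M=\binom n2^{h^n}.
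\]
\end{theorem}

The height is needed here. Although a poset whose cover graph is a tree has
dimension at most $3$ (Trotter and Moore~\cite{TM77}), planar cover graphs allow
arbitrarily large dimension (Kelly~\cite{Kel81}). Bounds depending on the height
were obtained by Streib and Trotter~\cite{ST14} for planar cover graphs, and by
Joret et al.~\cite{JMMTWW} for cover graphs of bounded treewidth. Walczak
reached excluded topological minors through graph structure theorems. Micek and
Wiechert replaced these theorems by an elementary argument, which gives the
bound $n^L$ with $L=2\binom{M+h}{h}-1$ and the same $M$ as above. Joret, Micek,
and Wiechert~\cite{JMW18} then extended the result to classes with bounded
expansion.

The simplest earlier proof that we know is due to Joret, Micek, Ossona de
Mendez, and Wiechert~\cite{JMOW19}. In about a page they show that
$\dim(P)\leq4^c$, where $c$ is the weak $(3h-3)$-coloring number of the cover
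graph. To deduce Walczak's theorem one still has to bound $c$, and the standard
route takes three more results: weak coloring numbers are bounded in terms of
admissibility~\cite{Dvo13}, admissibility is bounded in terms of the density of
topological minors~\cite{GKRSS18}, and large density forces a clique
subdivision~\cite{Mad67}. That approach also covers bounded expansion and gives
asymptotically better bounds than ours. The proof below needs none of its four
steps. Nor does it use alternating cycles, a reduction to min-max pairs, or
Ramsey's theorem.

Our argument passes through a single configuration. A \emph{connected
semi-ladder} of length $M$ in $P$ consists of points $b_1,\ldots,b_M$ and
pairwise disjoint sets $C_1,\ldots,C_M$, each connected in the cover graph, such
that
\begin{equation}\tag{$\star$}\label{eq:ladder}
b_j\in\Up(C_i)\ \text{ for all } i<j,\qquad\text{and}\qquad
b_j\notin\Up(C_j)\ \text{ for all } j.
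\end{equation}
Here $\Up(C)$ is the set of points $z$ with $c\leq z$ for some $c\in C$. For
instance, the standard example, whose relations are $a_i<b_j$ for $i\neq j$,
gives such a configuration with $C_i=\set{a_i}$. The name is adapted from
Fabia\'nski et al.~\cite{FPST19}, who study this pattern for the relation
``at distance at most $r$'' in sparse graphs.

The closest earlier argument is that of~\cite{MW17}, and we owe two ideas to it.
One is to collect connected sets by repeatedly \emph{unfolding} the poset, an
operation that goes back to~\cite{ST14}. The other is the way a principal vertex
of the subdivision is found below a given point while the collection is thinned
out (the Claim in Section~\ref{sec:proof}). Both are proved here, in shorter
form. The main difficulty in~\cite{MW17} is to make the principal vertices
distinct. It is met there by a loop that keeps exchanging sets for better ones,
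controlled by a list of invariants and a lexicographic potential. Our new step
is Lemma~\ref{lem:avoid}: at the price of a factor $2$, the unfolding can be
kept away from a prescribed incomparable pair. This gives the second condition
in~\eqref{eq:ladder}, and distinctness follows from it in one line. No set is
ever exchanged, and no potential is needed.

Section~\ref{sec:prelim} fixes notation and contains the two lemmas on
unfolding. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

Posets are finite, subposets are induced, and $[k]=\set{1,\ldots,k}$. A point
$v$ \emph{covers} $w$ if $w<v$ and no point lies strictly between them. Such
pairs are the edges of the \emph{cover graph} $\cover(P)$. A non-empty set of
points is \emph{connected} if it induces a connected subgraph of $\cover(P)$. We
write $\height(v)$ for the largest size of a chain with top $v$; the maximum of
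these numbers is the \emph{height} of $P$. For $C\subseteq P$ let
\[
\Up(C)=\set{z\mid c\leq z\text{ for some }c\in C},\qquad
\D(C)=\set{z\mid z\leq c\text{ for some }c\in C}.
\]
We omit the braces around singletons. The set $C$ is an \emph{upset} if
$\Up(C)=C$, and a \emph{downset} if $\D(C)=C$. Comparable points are joined by a
chain of covers, so if $C$ is connected then so are $\Up(C)$ and $\D(C)$.

Let $\Inc(P)$ consist of all ordered pairs of incomparable points. A linear
extension \emph{reverses} $(x,y)$ if it puts $y$ below $x$. For
$I\subseteq\Inc(P)$, let $\dim(I)$ be the least $t\geq1$ such that some $t$
linear extensions of $P$ between them reverse all pairs of $I$. This function is
monotone and subadditive, and $\dim(\Inc(P))=\dim(P)$. It does not increase when
$P$ is replaced by a subposet containing the pairs of $I$. For $C\subseteq P$ we
put
\begin{align*}
I^+(C)&=\set{(x,y)\in I\mid x\notin\D(C),\ y\in\Up(C)},\\
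I^-(C)&=\set{(x,y)\in I\mid x\in\D(C),\ y\notin\Up(C)}.
\end{align*}
Passing to the \emph{dual} means turning the order upside down and swapping the
coordinates of every pair. This preserves dimension, the cover graph, and the
height of the poset, and it exchanges $I^+$ with $I^-$.

\begin{obs}\label{obs:delete}
Let $I\subseteq\Inc(P)$. Let $Z$ be a downset containing no first coordinate of
a pair in $I$, or an upset containing no second coordinate. Delete $Z$ from $P$,
and delete the pairs that meet $Z$ from $I$. Then $\dim(I)$ is unchanged, and
the new cover graph is an induced subgraph of the old one.
\end{obs}

\begin{proof}
By duality, let $Z$ be a downset. Placing a linear extension of $Z$ underneath
any linear extension of $P-Z$ gives a linear extension of $P$ that reverses all
deleted pairs. No new cover arises, since no point of $Z$ lies between two
points of $P-Z$.
\end{proof}

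The next statement is a version of the unfolding lemma of~\cite{ST14,MW17}. In
both lemmas, $t$ is a positive integer and $I\subseteq\Inc(P)$.

\begin{lemma}\label{lem:unfold}
If $\dim(I^+(C))\leq t$ and $\dim(I^-(C))\leq t$ for every connected set $C$,
then $\dim(I)\leq2t$.
\end{lemma}

\begin{proof}
We may assume that $P$ is connected. Indeed, the hypothesis passes to each
component and the pairs inside it. Given $2t$ linear extensions of every
component, we concatenate the $s$-th ones for each $s\in[2t]$, listing the
components in one order for $s=1$ and in the opposite order for $s>1$.

Fix a maximal point $r$, and define downsets $X_i$ and upsets $Y_i$ by
\[
X_0=\emptyset,\qquad Y_0=\set r,\qquad X_{i+1}=\D(Y_i),\qquad
Y_{i+1}=\Up(X_{i+1}).
\]
The sets $Y_0\subseteq X_1\subseteq Y_1\subseteq\cdots$ are connected, and they
eventually equal $P$ because $P$ is connected. Given $(x,y)\in I$, take $i$ with
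$x\in X_{i+1}-X_i$. If $y\notin Y_i$, then $(x,y)\in I^-(Y_i)$. If $y\in Y_i$,
then $i\geq1$ (otherwise $x\leq r=y$), and so $(x,y)\in I^+(X_i)$. Thus it
suffices to reverse each of $\bigcup_iI^+(X_i)$ and $\bigcup_iI^-(Y_i)$ with $t$
linear extensions.

For every $i\geq0$ choose $t$ linear extensions that reverse $I^+(X_i)$, a set
which is empty for $i=0$. For $s\in[t]$, stack the blocks
$X_1-X_0,\,X_2-X_1,\ldots$ from bottom to top, and order $X_{i+1}-X_i$ as in the
$s$-th extension chosen for $i$. This is a linear extension of $P$, as the $X_i$
are downsets. A pair $(x,y)\in I^+(X_i)$ has $x\notin X_i$ and $y\in X_{i+1}$.
So either $y$ is in a lower block than $x$, or both are in $X_{i+1}-X_i$. In
either case the pair is reversed for some $s$. Dually, the second union is
reversed by stacking $Y_0,\,Y_1-Y_0,\ldots$ from top to bottom, with
$Y_{i+1}-Y_i$ ordered by $t$ extensions that reverse $I^-(Y_i)$.
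\end{proof}

\begin{lemma}\label{lem:avoid}
If $\dim(I)>4t$ and $(a,b)\in I$, then there is a connected set $C$ such that
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item\label{up} $\dim(I^+(C))>t$ and $b\notin\Up(C)$, or
\item\label{down} $\dim(I^-(C))>t$ and $a\notin\D(C)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As the pairs of $I$ are incomparable,
\[
I^+(a)=\set{(x,y)\in I\mid a\leq y}\quad\text{and}\quad
I^-(b)=\set{(x,y)\in I\mid x\leq b}.
\]
If one of these sets has dimension greater than $t$, take $C=\set a$ or
$C=\set b$, respectively. Otherwise the remaining pairs $(x,y)$ form a set of
dimension greater than $2t$, and they all satisfy $x\notin\D(b)$ and
$y\notin\Up(a)$. Delete the disjoint sets $\D(b)$ and $\Up(a)$ using
Observation~\ref{obs:delete}, and apply Lemma~\ref{lem:unfold} to what is left.
We get a connected set $C$ with $\dim(I^+(C))>t$ or $\dim(I^-(C))>t$. Since $C$
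avoids $\D(b)$ and $\Up(a)$, we have both $b\notin\Up(C)$ and $a\notin\D(C)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It is enough to treat $n\geq3$. Put $N=\binom n2$ and $M=N^{h^n}$, and let $P$
have height at most $h$ and $\dim(P)>16^M$. We find a subdivision of $K_n$ in
$\cover(P)$ in two phases. The first uses only the dimension and produces a
connected semi-ladder of length $M$. The second uses only the height and turns
the semi-ladder into the subdivision.

\subsection*{Phase 1: Finding a semi-ladder}

Starting from $P_0=P$ and $I_0=\Inc(P)$, we construct subposets $P_i$ and sets
$I_i\subseteq\Inc(P_i)$ with $\dim(I_i)>4^{2M-i}$ in $P_i$, for $i\in[2M]$.

In step $i$, pick any pair $(a_i,b_i)\in I_{i-1}$. Let $C_i$ be the set that
Lemma~\ref{lem:avoid} gives for $P_{i-1}$, $I_{i-1}$, this pair, and
$t=4^{2M-i}$. In case~\ref{up}, let $P_i=P_{i-1}-\D(C_i)$ and let $I_i$ consist
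of the pairs of $I_{i-1}^+(C_i)$ that lie in $P_i$. Otherwise we are in
case~\ref{down}, and we do the same with $\Up(C_i)$ and $I_{i-1}^-(C_i)$. By
Observation~\ref{obs:delete}, $\dim(I_i)>t$ and $\cover(P_i)$ is a subgraph of
$\cover(P_{i-1})$.

The sets $C_i$ are therefore connected in $\cover(P)$, and they are pairwise
disjoint since $C_i\subseteq P_{i-1}-P_i$. One of the two cases occurs at least
$M$ times, and by duality we may assume it is~\ref{up}. If step $i$ is of this
kind, then $b_i\notin\Up(C_i)$, while for every $j>i$ we have
$(a_j,b_j)\in I_i$ and hence $b_j\in\Up(C_i)$. Keeping $M$ such steps and
renumbering them in order, we obtain sets $C_1,\ldots,C_M$ and points
$b_1,\ldots,b_M$ that satisfy~\eqref{eq:ladder}.

\subsection*{Phase 2: Building the subdivision}

For $z\in P$ let
\[
F(z)=\set{j\in[M]\mid z\in\Up(C_j)},
\]
so that $z\leq z'$ implies $F(z)\subseteq F(z')$. Say that a point $v$
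\emph{splits} a set $J\subseteq[M]$ if, for every $j\in J$, we have
$v\notin C_j$ and $v$ covers a point $w$ with $F(w)\cap J=\set j$. In that case
$J\subseteq F(v)$, and $v$ also splits every subset of $J$.

\begin{claim}
Let $b\in P$ and let $m\geq2$ be an integer. If $S\subseteq F(b)$ and
$|S|>m^{h-1}$, then some point $v\leq b$ splits an $m$-element subset of $S$.
\end{claim}

\begin{proof}
Let $v$ be minimal among the points $z\leq b$ with
$|F(z)\cap S|>m^{\height(z)-1}$; the point $b$ is one of them. Put
$k=\height(v)$ and $T=\set{j\in F(v)\cap S\mid v\notin C_j}$. At most one $C_j$
contains $v$, so $|T|\geq m^{k-1}$. Every $j\in T$ belongs to $F(w)$ for some
point $w$ covered by $v$. Take an inclusion-minimal set $W$ of points covered by
$v$ such that $T\subseteq\bigcup_{w\in W}F(w)$. By the choice of $v$, each
$w\in W$ has $|F(w)\cap T|\leq m^{k-2}$, so $|W|\geq m$. By the choice of $W$,
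each $w\in W$ has an index $j_w\in F(w)\cap T$ that lies in no $F(w')$ with
$w'\in W-\set w$. Any $m$ of these indices form a set split by $v$.
\end{proof}

We now find, for $i=0,\ldots,n$, a set $J_i$ of size $N^{h^{n-i}}$ that is split
by each of $i$ distinct points $v_1,\ldots,v_i$. Start with $J_0=[M]$. For
$i\geq1$, put $m=N^{h^{n-i}}\geq3$ and $j=\max J_{i-1}$. The set
$S=J_{i-1}-\set j$ has $m^h-1>m^{h-1}$ elements, and $S\subseteq F(b_j)$
by~\eqref{eq:ladder}. The Claim gives a point $v_i\leq b_j$ that splits an
$m$-element set $J_i\subseteq S$. The points $v_1,\ldots,v_{i-1}$ split $J_i$ as
well. They differ from $v_i$, because they lie in $\Up(C_j)$, whereas $b_j$, and
hence $v_i$, does not.

Finally, let $J=J_n$, so $|J|=N$. For $j\in J$ define
\[
R_j=C_j\cup\bigl\{z\in P\mid F(z)\cap J=\set j\bigr\}.
\]
Each $R_j$ is connected: if $F(z)\cap J=\set j$, then there is a chain of covers
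from a point of $C_j$ up to $z$, and it stays in $R_j$ because each of its
points $z'$ has $j\in F(z')\subseteq F(z)$. The sets $R_j$ are pairwise
disjoint: a point $z\in R_j\cap R_{j'}$ with $j\neq j'$ would have
$j,j'\in F(z)$, and so it would lie in $C_j\cap C_{j'}$. Since $v_i$ splits $J$
and $|J|>1$, the point $v_i$ lies in none of the sets $R_j$ and has a neighbor
in each of them.

Assign to each of the $N$ pairs of points among $v_1,\ldots,v_n$ its own set
$R_j$, and join the two points by a path whose interior lies in that set. These
paths form a subdivision of $K_n$ in $\cover(P)$, as required.\qed

\begin{thebibliography}{99}

\bibitem{DM41}
B.~Dushnik and E.~W. Miller.
Partially ordered sets.
\emph{Amer. J. Math.} 63 (1941), 600--610.

\bibitem{Dvo13}
Z.~Dvo\v{r}\'ak.
Constant-factor approximation of the domination number in sparse graphs.
\emph{European J. Combin.} 34 (2013), 833--840.

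\bibitem{FPST19}
G.~Fabia\'nski, Mi.~Pilipczuk, S.~Siebertz, and Sz.~Toru\'nczyk.
Progressive algorithms for domination and independence.
In \emph{STACS 2019}. arXiv:1811.06799.

\bibitem{GKRSS18}
M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos.
Coloring and covering nowhere dense graphs.
\emph{SIAM J. Discrete Math.} 32 (2018). arXiv:1602.05926.

\bibitem{JMMTWW}
G.~Joret, P.~Micek, K.~G. Milans, W.~T. Trotter, B.~Walczak, and R.~Wang.
Tree-width and dimension.
\emph{Combinatorica} 36 (2016). arXiv:1301.5271.

\bibitem{JMOW19}
G.~Joret, P.~Micek, P.~Ossona de Mendez, and V.~Wiechert.
Nowhere dense graph classes and dimension.
\emph{Combinatorica} 39 (2019), 1055--1079. arXiv:1708.05424.

\bibitem{JMW18}
G.~Joret, P.~Micek, and V.~Wiechert.
Sparsity and dimension.
\emph{Combinatorica} 38 (2018). arXiv:1507.01120.

\bibitem{Kel81}
D.~Kelly.
On the dimension of partially ordered sets.
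\emph{Discrete Math.} 35 (1981), 135--156.

\bibitem{Mad67}
W.~Mader.
Homomorphieeigenschaften und mittlere Kantendichte von Graphen.
\emph{Math. Ann.} 174 (1967), 265--268.

\bibitem{MW17}
P.~Micek and V.~Wiechert.
Topological minors of cover graphs and dimension.
\emph{J. Graph Theory} 86 (2017), 295--314. arXiv:1504.07388.

\bibitem{ST14}
N.~Streib and W.~T. Trotter.
Dimension and height for posets with planar cover graphs.
\emph{European J. Combin.} 35 (2014), 474--489.

\bibitem{TM77}
W.~T. Trotter and J.~I. Moore.
The dimension of planar posets.
\emph{J. Combin. Theory Ser. B} 22 (1977), 54--67.

\bibitem{Wal17}
B.~Walczak.
Minors and dimension.
\emph{J. Combin. Theory Ser. B} 122 (2017), 668--689. arXiv:1407.4066.

\end{thebibliography}

\end{document}
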